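\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\Coh{\mathrm{H}}
\newcommand\XX{\mathcal{X}}
\newcommand\DD{\mathcal{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\ls[1]{(\!(#1)\!)}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Massey products in Galois cohomology]
{Non-vanishing and Vanishing of Massey Products\\ in the Galois Cohomology of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every prime $p$, including $p=2$, the mod $p$ Galois cohomology
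of a rational function field can carry a triple Massey product that is defined
and does not contain zero.
This happens in degrees $(1,1,2)$, and in all positive degrees in which one of the
two outer classes has degree greater than one.
For classes of degree one, we prove the Massey vanishing conjecture of Min\'a\v c
and T\^an, for products of every order, over the function field of any curve
over $\C\ls{t_1}\cdots\ls{t_m}$.
Over these fields, a product of any order contains zero as soon as its cup and
triple products can be trivialized simultaneously.
\end{abstract}
\maketitle

\section{Introduction}

Massey products measure the part of a differential graded algebra that is lost
on passing to the cohomology ring.
Li and Wu \cite{LW} related them to the $A_\infty$-structure on cohomology and to
the higher differentials in the spectral sequence for twisted cohomology.
A Massey product is {\em essential} if it is defined and does not contain zero.
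Essential products are common in topology.
For the algebra of mod $p$ cochains on the absolute Galois group of a field, the
evidence has pointed the other way since the work of Hopkins and Wickelgren
\cite{HoW}.

Min\'a\v c and T\^an \cite{MT1,MT2} conjectured that a Massey product of $n\ge3$
classes in $\Coh^1(F,\Fp)$ is never essential.
This holds over all fields if $n=3$ \cite{Ma1,EM,MT2} or if $n=4$ and $p=2$
\cite{MS1}.
For all $n$, it holds over local fields \cite{MT1}, number fields \cite{HaW},
fields of virtual cohomological dimension at most one \cite{PS} and fields whose
pro-$p$ Galois group is of elementary type \cite{Qu}.
In higher degrees, Matzri \cite{Ma2} showed that a triple product of degrees
$(r,1,s)$ is not essential if its outer entries are symbols.
On the negative side, Galois cochains need not be formal \cite{Po,MS2} (see also
\cite{PQ}), and there is an essential triple product over $\Q$ with coefficients
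in $\Z/8$ \cite{HaW}.
We know of no published example of an essential Massey product, of any order or
degrees, in the cohomology of a field with coefficients in $\Fp$.

Our first result provides such examples for every prime.

\begin{thm}\label{A}
Let $k_0$ be a field containing a primitive $p$-th root of unity.
Let $d_1,d_2,d_3\ge1$ with $(d_1,d_3)\ne(1,1)$.
Then a rational function field in finitely many variables over $k_0$ carries an
essential triple Massey product of mod $p$ classes of degrees $d_1,d_2,d_3$.
For example, if $p=2$ and $N_i=x_i^2-c$, then
\[ \big\la\,(N_1),\;(c),\;(N_2)(N_3)+(N_4)(N_5)\,\big\ra
   \subset\Coh^3\big(k_0(c,x_1,\dots,x_5),\mathbb F_2\big) \]
is defined and does not contain zero.
\end{thm}

Thus the triple vanishing theorem already fails for three classes whose degrees
add up to four, and the hypothesis on symbols in \cite{Ma2} cannot be removed.
Our second result establishes the conjecture in degree one, for all orders, over
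a class of function fields of unbounded cohomological dimension.

\begin{thm}\label{B}
Let $k$ be an algebraically closed field of characteristic different from $p$ and
let $F$ be a function field in one variable over $k\ls{t_1}\cdots\ls{t_m}$.
Then for any $n\ge3$, every Massey product of $n$ classes in $\Coh^1(F,\Fp)$ that
is defined contains zero.
\end{thm}

In fact it suffices that the first three superdiagonals of a defining system exist
(Theorem~\ref{main}), whereas two superdiagonals are not enough
(Proposition~\ref{undefined}).
Theorem~\ref{A} is proved by specializing to one of the fields in Theorem~\ref{B}.
So a single field can satisfy the conjecture in all orders and still carry an
essential triple product.
We do not settle the conjecture in degree one over arbitrary fields.

Both proofs rest on the loops in the reduction of a curve.
The use of such loops, together with reciprocity laws and $R$-equivalence, to
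control local-global principles for tori is due to Colliot-Th\'el\`ene, Parimala
and Suresh \cite{CPS} and to their joint work with Harbater, Hartmann and Krashen
\cite{CH}.
Our relation of linkage in \S\ref{link} is a combinatorial substitute for
$R$-equivalence.
The first three superdiagonals also play a special role in the Brauer--Manin
calculations of Harpaz and Wittenberg \cite{HaW}.

The paper is arranged in four further sections.
Section~\ref{rev} recalls Massey products, their description by unipotent
representations, and higher local fields.
In Section~\ref{tate}, we prove Theorem~\ref{A} by applying Weil reciprocity on a
Tate curve, and we obtain a non-zero higher differential in twisted Galois
cohomology.
In Section~\ref{local}, we study unipotent representations of $\Z_p^d$ and decide
when two standard ones can be joined across a node.
In Section~\ref{global}, we prove Theorem~\ref{B} by induction on $m$.
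The Appendix states the results on patching that we use.

\section{Massey products and Galois cohomology}\label{rev}

Throughout, $p$ is a prime and all fields contain a fixed primitive $p$-th root of
unity.
We write $\Gamma_F$ for the absolute Galois group of $F$, $\Pi_F$ for its maximal
pro-$p$ quotient and $\Coh^*(F)$ for $\Coh^*(\Gamma_F,\Fp)$.
The Kummer class of $f\in F^\times$ is $(f)\in\Coh^1(F)$.
Cup products are written by juxtaposition.
All cochains and homomorphisms are continuous.

\subsection{Triple Massey products}

Let $x,y,z$ be homogeneous cocycles such that $xy$ and $yz$ are coboundaries.
The triple product $\la x,y,z\ra$ is the set of classes of the cocycles
\begin{equation}\label{triple}
uz-(-1)^{|x|}xv,\qquad\text{where }\ du=xy,\quad dv=yz.
\end{equation}
It depends only on the classes of $x,y,z$.
If it contains zero over $F$, then it does so over every extension of $F$.

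\subsection{Higher Massey products and unipotent representations}\label{dwyer}

Let $U$ be the group of upper unitriangular matrices $g=(g_{ij})_{0\le i,j\le n}$
over $\Fp$, and let $e_{ij}$ be the matrix units.
Let $U^r$ be the normal subgroup defined by $g_{ij}=0$ for $0<j-i<r$.
Classes $\chi_1,\dots,\chi_n\in\Coh^1(F)$, which we call {\em letters}, form a
homomorphism $\chi\colon\Gamma_F\to U/U^2=\Fp^n$, with $\chi_i$ in the entry
$(i-1,i)$.
We put $\chi_i=0$ for $i<1$ and for $i>n$.

\begin{df}
A {\em solution} is a lift of $\chi$ to a homomorphism $\rho\colon\Gamma_F\to U$.
A {\em partial solution} is a lift of $\chi$ to a homomorphism
$\tau\colon\Gamma_F\to U/U^4$.
\end{df}

A defining system is a strictly upper triangular matrix of cochains that satisfies
the Maurer--Cartan equation except in the corner (see \cite[\S4]{LW}).
By Dwyer's theorem \cite{Dw}, $\la\chi_1,\dots,\chi_n\ra$ is defined if and only if
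$\chi$ lifts to $U/U^n$, and it contains zero if and only if there is a solution.
In particular, if $n\ge4$ and the product is defined, there is a partial solution.

When several fields are involved, we regard $\chi$ as a fixed $U/U^2$-torsor $T$,
and a (partial) solution as a torsor together with an isomorphism of the induced
$U/U^2$-torsor with $T$.
After a geometric point of $T$ is chosen, the isomorphism classes are the lifts of
$\chi$ up to conjugation by $U^2$.
Changing that point conjugates all the lifts by one element of $U$.

Finally, if $g,g'\in U/U^4$ commute, then
\begin{equation}\label{comm}
\sum_{i<l<j}(g_{il}g'_{lj}-g'_{il}g_{lj})=0\qquad\text{for }j-i\le3.
\end{equation}

\subsection{Higher local fields}\label{hlf}

Let $k$ be algebraically closed of characteristic different from $p$, with a fixed
compatible system of $p$-power roots of unity.
For a field $E\supset k$ and $f\in E^\times$, let $\kappa_f\colon\Pi_E\to\Z_p$ be
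the Kummer character; it lifts $(f)$.
Suppose $E$ is complete for a discrete valuation trivial on $k$, with uniformizer
$\pi$ and residue field $\bar E$.
Then
\begin{equation}\label{dvf}
\Pi_E=\Pi_{\bar E}\times\Z_p,\qquad
\Coh^*(E)=\Coh^*(\bar E)\oplus(\pi)\,\Coh^{*-1}(\bar E),
\end{equation}
where the factor $\Z_p$ is the inertia group and $\Pi_{\bar E}$ is identified with
$\ker\kappa_\pi$.

We call $k$ a {\em $0$-local} field.
An {\em $m$-local} field is a field $E$ as above whose residue field is
$(m-1)$-local; an example is $k\ls{t_1}\cdots\ls{t_m}$.
Finite extensions of $m$-local fields are $m$-local.
By (\ref{dvf}), if $K$ is $m$-local, then $\Pi_K\cong\Z_p^m$ and $\Coh^*(K)$ is the
exterior algebra on $\Coh^1(K)$.
This includes the case $p=2$, since $-1$ is a square.

\section{Essential triple Massey products}\label{tate}

\subsection{A cyclic cover of Tate curves}

Let $K=k\ls{t_1}\cdots\ls{t_m}$ with $m\ge2$ and put $q=t_m^p$.
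Let $C$ be the Tate curve over $K$ with period $q^p$.
Then $C(K)=K^\times/q^{p\Z}$, and $L=K(C)$ is the field of meromorphic functions
$f(w)$ on $\mathbb G_m$ with $f(q^pw)=f(w)$ \cite{Ta}.
The substitution $w\mapsto qw$ is an automorphism $\sigma$ of $L$ of order $p$.
In this section $F=L^\sigma$, and $\gamma\in\Coh^1(F)$ is the character of $L/F$
with $\gamma(\sigma)=1$.

\begin{lm}\label{norm}
Every $t\in K^\times$ is a norm from $L$ to $F$.
Hence $(t)\gamma=0$ in $\Coh^2(F)$.
\end{lm}
\noindent{\em Proof:}
The function $\Theta(w)=\prod_{j\ge0}(1-q^{pj}w)\prod_{j\ge1}(1-q^{pj}w^{-1})$
satisfies $\Theta(q^pw)=-w^{-1}\Theta(w)$.
Therefore
\[ g_t(w)=\frac{\Theta(w)\,\Theta(qw/t)}{\Theta(qw)\,\Theta(w/t)} \]
belongs to $L$.
Its norm telescopes to
\[ \prod_{i=0}^{p-1}g_t(q^iw)
   =\frac{\Theta(w)}{\Theta(q^pw)}\cdot\frac{\Theta(q^pw/t)}{\Theta(w/t)}
   =(-w)(-t/w)=t. \]
\qed

For a closed point $x$ of $C$, let $v_x$ be its valuation and let $W_x$ be the
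kernel of $\Coh^1(K)\to\Coh^1(K(x))$.

\begin{lm}\label{weil}
Suppose $f\in L^\times$ satisfies $\sigma f/f\in tL^{\times p}$, where
$t\in K^\times$ is not a $p$-th power.
Then there is a closed point $x$ with $p\nmid v_x(f)$ and $\dim W_x\le1$.
\end{lm}
\noindent{\em Proof:}
If $s\in K^\times$ is a norm from $K(x)$, then $(s)W_x=0$.
As $\Coh^*(K)$ is an exterior algebra, all norms from $K(x)$ are $p$-th powers when
$\dim W_x\ge2$.

Let $Q\in C(K)$ be the class of $t_m$, so that $\sigma$ is the translation by $pQ$.
Since $C(K)$ is infinite, there is $P\in C(K)$ such that $f$ is a unit at $P$,
$P+Q$ and $P+pQ$.
The divisor
\[ [P+pQ]-[P]-p\,\big([P+Q]-[P]\big) \]
has degree zero and sum zero, so it is the divisor of some $g\in L^\times$.
Weil reciprocity gives
\[ \frac{f(P+pQ)}{f(P)}\left(\frac{f(P)}{f(P+Q)}\right)^{p}
   =\prod_{v_x(f)\ne0}N_{K(x)/K}\big(g(x)\big)^{v_x(f)}. \]
The left-hand side lies in $tK^{\times p}$, so some factor on the right is not a
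$p$-th power.
The corresponding point $x$ has the required properties.
\qed

Now let $m\ge5$ and put
\[ a=(t_1),\qquad B=(t_2)(t_3)+(t_4)(t_5). \]

\begin{cor}\label{key}
There is no $\varphi\in\Coh^1(L)$ such that $\sigma\varphi-\varphi=\pm a$ and
$\varphi B\in a\,\Coh^2(L)$.
\end{cor}
\noindent{\em Proof:}
Suppose $\varphi=(f)$ is such a class and choose $x$ by Lemma~\ref{weil}.
Taking residues at $x$, we get $B\in a\,\Coh^1(K(x))$ in the exterior algebra
$\Coh^*(K(x))$.
Apply a linear retraction of $\Coh^1(K(x))$ onto its subspace $\Coh^1(K)/W_x$.
It follows that $B$ vanishes in $\Lambda^2\big(\Coh^1(K)/(W_x+\Fp a)\big)$.
But $B$ has rank $4$ modulo $a$, and dividing by one more line lowers the rank by
at most $2$.
\qed

\subsection{Massey products on the Tate curve}

For $N\ge0$, let $F'=F\ls{z_1}\cdots\ls{z_N}$ and $L'=L\ls{z_1}\cdots\ls{z_N}$.
By (\ref{dvf}), $\Coh^*(L')$ is a free $\Coh^*(L)$-module on the square-free
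monomials in $(z_1),\dots,(z_N)$, and $\sigma$ fixes these monomials.
Note that $\gamma$ restricts to zero on $\Gamma_{L'}$ as a cochain.

\begin{lm}\label{var}
Let $x,y$ be homogeneous cocycles on $\Gamma_{F'}$ and suppose $du=x\gamma y$.
Then $u$ restricts to a cocycle on $\Gamma_{L'}$, whose class $\bar u$ satisfies
$\sigma\bar u-\bar u=\pm xy$ in $\Coh^*(L')$.
\end{lm}
\noindent{\em Proof:}
Let $J=\Fp e_0\oplus\Fp e_1$, where $g\in\Gamma_{F'}$ fixes $e_0$ and sends $e_1$
to $e_1+\gamma(g)e_0$.
As a $0$-cochain, $e_1$ has coboundary $\gamma e_0$.
So $xe_1y-(-1)^{|x|}ue_0$ is a cocycle on $\Gamma_{F'}$ with values in $J$.
Its restriction $xy\otimes e_1-(-1)^{|x|}\bar u\otimes e_0\in\Coh^*(L')\otimes J$
is therefore invariant under $\sigma$.
The result follows by comparing the coefficients of $e_0$.
\qed

\begin{thm}\label{essential}
Let $m\ge5$ and let $\alpha,\beta,\delta$ be square-free monomials, possibly equal
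to $1$, in pairwise disjoint subsets of $\{(z_1),\dots,(z_N)\}$.
Then $\la a\alpha,\gamma\beta,B\delta\ra$ and $\la B\delta,\gamma\beta,a\alpha\ra$
are essential over $F'$.
In particular, $\la a,\gamma,B\ra$ is essential over $F$.
\end{thm}
\noindent{\em Proof:}
Both products are defined by Lemma~\ref{norm}.
Choose cocycles for $a,B,\alpha,\beta,\delta$ and represent the three entries by
the corresponding products of cocycles.
Suppose the first Massey product contains zero.
Then there are cochains $u,v$ with $du=a\alpha\gamma\beta$ and
$dv=\gamma\beta B\delta$ for which (\ref{triple}) is a coboundary.
Restricting to $L'$ and using Lemma~\ref{var}, we get
\[ \sigma\bar u-\bar u=\pm a\alpha\beta,\qquad
   \bar uB\delta=\pm a\alpha\bar v. \]
Let $\varphi\in\Coh^1(L)$ be the coefficient of $\alpha\beta$ in $\bar u$.
The first equation gives $\sigma\varphi-\varphi=\pm a$.
The coefficient of $\alpha\beta\delta$ in the second gives
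$\varphi B\in a\,\Coh^2(L)$.
This contradicts Corollary~\ref{key}.
For the second product, argue in the same way with the coefficient of
$\alpha\beta$ in $\bar v$.
\qed

\begin{pro}\label{twisted}
Let $m\ge5$, $N=3$ and $h=a\,(z_1)(z_2)+B\,(z_3)\in\Coh^3(F')$.
Then $\la h,h,\gamma\ra$ is essential.
\end{pro}
\noindent{\em Proof:}
We have $h\gamma=0$ by Lemma~\ref{norm}, and $h^2=0$ because $h$ comes from an
$(m+3)$-local subfield.
If the product contains zero, we obtain as above a class $\bar v\in\Coh^3(L')$ with
$\sigma\bar v-\bar v=\pm h$ and $h\bar v=0$.
Let $\varphi$ be the coefficient of $(z_1)(z_2)$ in $\bar v$.
Then $\sigma\varphi-\varphi=\pm a$, and the coefficient of $(z_1)(z_2)(z_3)$ in
$h\bar v$ shows that $\varphi B\in a\,\Coh^2(L)$.
This contradicts Corollary~\ref{key}.
\qed

For any twisting element whose leading term represents $h$, the spectral sequence
of \cite[\S5]{LW} has $d_3=\pm h$, and $d_5\gamma$ is represented up to sign by an
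element of $\la h,h,\gamma\ra$.
Since $h\,\Coh^3(F')$ lies in the indeterminacy of this product,
Proposition~\ref{twisted} implies that $d_5\gamma\ne0$.

The same method limits what can be true in degree one.
Examples of the following kind were first found over $\Q$ for $p=2$ by Harpaz and
Wittenberg, and for all $p$ by Merkurjev and Scavia; see \cite{MS2}.

\begin{pro}\label{undefined}
Let $m\ge2$, $a=(t_1)$ and $b=(t_2)$.
The consecutive cup products of the letters $a,a,\gamma,b$ vanish over $F$, but
there is no partial solution.
\end{pro}
\noindent{\em Proof:}
The first assertion follows from Lemma~\ref{norm}.
If $\tau$ is a partial solution, then
\[ d\tau_{13}=-a\gamma,\quad d\tau_{24}=-\gamma b,\quad
   d\tau_{03}=-a\tau_{13}-\tau_{02}\gamma,\quad
   d\tau_{14}=-a\tau_{24}-\tau_{13}b. \]
So $\tau_{13}$ restricts to a class $(f)\in\Coh^1(L)$ with $\sigma(f)-(f)=\pm a$,
$a(f)=0$ and $(f)b\in a\,\Coh^1(L)$.
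Taking residues at any point $x$ with $p\nmid v_x(f)$, we get $a\in W_x$ and then
$b\in W_x$.
This contradicts Lemma~\ref{weil}.
\qed

\subsection{Rational function fields}

\noindent{\em Proof of Theorem~\ref{A}:}
Let $r=d_1+d_2+d_3-4$.
Let $F_0$ be the rational function field over $k_0$ in variables $c$, $x_{ij}$
($1\le i\le5$, $0\le j<p$) and $s_1,\dots,s_r$.
Let $N_i$ be the norm of $\sum_jx_{ij}c^{j/p}$ from $F_0(c^{1/p})$ to $F_0$.
It is a polynomial in $c$ and the $x_{ij}$, and $(N_i)(c)=0$.
Put $B_0=(N_2)(N_3)+(N_4)(N_5)$.
If $d_3\ge2$, distribute $(s_1),\dots,(s_r)$ among three monomials
$\alpha,\beta,\delta$ so that the entries of
\[ \la\,(N_1)\alpha,\;(c)\beta,\;B_0\delta\,\ra \]
have degrees $d_1,d_2,d_3$.
If $d_3=1$, do the same with the entries in the opposite order.
This product is defined over $F_0$.

Take $m=5$ and let $k$ be an algebraic closure of $k_0$.
Write $\gamma=(c_0)$ with $c_0\in F^\times$.
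By Lemma~\ref{norm}, $t_i$ is the norm of an element $\sum_j\xi_{ij}c_0^{j/p}$ with
$\xi_{ij}\in F$.
Choose one Laurent variable for each variable of $F_0$ and embed $F_0$ in $F'$ by
\[ c\mapsto c_0+z_c,\qquad x_{ij}\mapsto\xi_{ij}+z_{ij},\qquad s_l\mapsto z_l. \]
A power series with constant term $1$ is a $p$-th power.
Hence $(c)\mapsto\gamma$ and $(N_i)\mapsto(t_i)$.
By Theorem~\ref{essential}, the product does not contain zero over $F'$, and
therefore not over $F_0$.

If $p=2$, then $\xi_{i1}\ne0$ since $t_i$ is not a square in $F$.
For the displayed example, use the embedding with
$x_i\mapsto\xi_{i0}/\xi_{i1}+z_{i0}$; it again sends $(N_i)$ to $(t_i)$.
\qed

\section{Solutions over an abelian Galois group}\label{local}

In this section $\Pi\cong\Z_p^d$ with $d\ge1$, written multiplicatively.
We fix letters $\chi_1,\dots,\chi_n\colon\Pi\to\Fp$ that admit a partial solution.

\subsection{Standard solutions}

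By (\ref{comm}), $\chi_i\wedge\chi_{i+1}=0$ for all $i$.
Divide $\{0,\dots,n\}$ into intervals, called {\em blocks}, by cutting between
$i-1$ and $i$ whenever $\chi_i=0$.
The letters inside a block are non-zero multiples of one character.
If $\lambda\colon\Pi\to\Z_p$ lifts this character, then $g^\lambda$ is a solution on
that block for a suitable matrix $g$.
So block diagonal solutions exist.

\begin{df}
A solution is {\em standard} if it is conjugate under $U$ to a block diagonal
solution.
A position $i$ is {\em rigid} if $\chi_i=0$, the letters $\chi_{i-1}$ and
$\chi_{i+1}$ are linearly independent, and at least one of $\chi_{i-2},\chi_{i+2}$
is non-zero.
\end{df}

\begin{lm}\label{iota}
Let $\tau$ be a partial solution and let $i$ be rigid.
Put $a=\chi_{i-1}$, $b=\chi_{i+1}$, $u=\tau_{i-2,i}$ and $v=\tau_{i-1,i+1}$.
Then

(i) there is a unique $\iota=\iota_i(\tau)\in\Fp$ such that $u\in\iota a+\Fp b$
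and $v\in-\iota b+\Fp a$;

(ii) $u=\iota a$ if $\chi_{i-2}\ne0$, and $v=-\iota b$ if $\chi_{i+2}\ne0$;

(iii) $\iota_i(g^{-1}\tau g)=\iota_i(\tau)+g_{i-1,i}$ for any $g\in U$.
\end{lm}
\noindent{\em Proof:}
Since $\chi_i=0$, both $u$ and $v$ are characters.
The equations (\ref{comm}) for the entries $(i-2,i+1)$, $(i-3,i)$ and $(i-1,i+2)$
read
\[ a\wedge v+u\wedge b=0,\qquad\chi_{i-2}\wedge u=0,\qquad v\wedge\chi_{i+2}=0. \]
Wedging the first with $a$ and with $b$ shows that $u,v\in\Fp a+\Fp b$, and then
(i) follows.
The other two give (ii), because $\chi_{i-2}\in\Fp a$ and $\chi_{i+2}\in\Fp b$.
Conjugation by $g$ replaces $u$ by $u+g_{i-1,i}\,a$, which proves (iii).
\qed

\begin{df}
A solution $\rho$ is {\em adapted} to a partial solution $\tau$ if it is standard
and $\iota_i(\rho)=\iota_i(\tau)$ at every rigid position $i$.
\end{df}

A block diagonal solution has all $\iota_i=0$.
So by Lemma~\ref{iota}(iii), every $\tau$ has an adapted solution.
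Adaptedness is unchanged if $\rho$ is conjugated by $U^2$, or if $\rho$ and $\tau$
are conjugated by the same element of $U$.
It is therefore a property of the corresponding torsors over $T$ (\S\ref{dwyer}).

\subsection{Linkage}\label{link}

\begin{df}
Two solutions are {\em adjacent} if, after one of them is conjugated by an element
of $U^2$, they agree on the kernel of a surjection $\Pi\to\Z_p$.
They are {\em linked} if they are joined by a finite chain of adjacent solutions.
\end{df}

For example, two solutions that differ on only one member of a basis of $\Pi$ are
adjacent.
Conjugation defines an action of $U/U^2$ on the set of linkage classes.

\begin{lm}\label{one}
If the letters span a space of dimension at most one, then any two solutions are
linked.
\end{lm}
\noindent{\em Proof:}
Choose a basis $\sigma_1,\dots,\sigma_d$ of $\Pi$ such that all letters vanish on
$\sigma_2,\dots,\sigma_d$.
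In each of the two solutions, replace the images of $\sigma_2,\dots,\sigma_d$ by
$1$, one at a time.
The resulting solutions differ only on $\sigma_1$.
\qed

\begin{pro}\label{linked}
Any two solutions adapted to the same partial solution are linked.
\end{pro}
\noindent{\em Proof:}
By Lemma~\ref{one}, applied to one block at a time, all block diagonal solutions
lie in one linkage class.
By Lemma~\ref{iota}(iii), it suffices to show that this class is fixed by
$g=1+e_{i-1,i}$ for every position $i$ that is not rigid.

Conjugation by $g$ affects only the blocks containing $i-1$ and $i$, so we may
discard the other blocks.
If the remaining letters span at most a line, we are done by Lemma~\ref{one}.
Otherwise, since $i$ is not rigid, we are reduced to $n=3$ and $i=2$, with letters
$a,0,b$, where $a$ and $b$ are independent.
Choose a basis $\sigma_1,\dots,\sigma_d$ of $\Pi$ such that $a,b$ are the first two
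coordinates modulo $p$.
Let
\[ \rho(\sigma_1)=1+e_{01},\qquad\rho(\sigma_2)=1+e_{23},\qquad
   \rho(\sigma_j)=1\quad(j>2). \]
We follow the pair of characters $(\rho_{02},\rho_{13})$, which is $(0,0)$ for
$\rho$ and $(a,-b)$ for $g^{-1}\rho g$.
The images of $\sigma_3,\dots,\sigma_d$ stay equal to $1$.

First, keep the image $1+e_{01}+e_{23}$ of $\sigma_1\sigma_2$ and multiply the image
of $\sigma_1$ by $1+e_{02}+e_{13}$.
These two matrices commute, so we obtain a solution, with pair $(a-b,a-b)$.
Next, keep the image of $\sigma_2$ and multiply that of $\sigma_1$ by $1-e_{13}$.
This is allowed since $e_{13}$ commutes with every element of $U$ whose
$(0,1)$-entry is zero.
The pair becomes $(a-b,-b)$.
Finally, keep the image of $\sigma_1$ and multiply that of $\sigma_2$ by
$1+e_{02}$, which commutes with every element of $U$ whose $(2,3)$-entry is zero.
The pair becomes $(a,-b)$.
The result differs from $g^{-1}\rho g$ only in the central entry $(0,3)$, and this
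can be corrected on one basis element at a time.
\qed

\subsection{Joining adjacent solutions across a node}\label{node}

Let $R\supset k$ be a complete regular local ring of dimension two, with regular
parameters $\pi,\pi'$, whose residue field is $(m-1)$-local.
Let $M$ be its fraction field and let $E,E'$ be the completions of $M$ at
$\pi,\pi'$; they are $(m+1)$-local.
Let $\Pi$ be the maximal pro-$p$ quotient of the fundamental group of
$R[1/\pi\pi']$.
Choose units $t_1,\dots,t_{m-1}\in R$ whose residues give a basis of the first
cohomology of the residue field.
By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the Kummer characters of
$t_1,\dots,t_{m-1},\pi,\pi'$ give an isomorphism $\Pi\cong\Z_p^{m+1}$.
Hence the maps
\begin{equation}\label{iso}
\Pi_E\longrightarrow\Pi\longleftarrow\Pi_{E'}
\end{equation}
are isomorphisms.
Thus, if the letters are defined over $R[1/\pi\pi']$, every solution over $E$ or
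$E'$ extends uniquely to $R[1/\pi\pi']$.

\begin{pro}\label{join}
Let $\rho,\rho'\colon\Pi\to U$ be adjacent solutions.
Then there is a solution over $M$ that is isomorphic to $\rho$ over $E$ and to
$\rho'$ over $E'$.
\end{pro}
\noindent{\em Proof:}
We may assume that $\rho$ and $\rho'$ agree on $\ker\lambda$, where
$\lambda\colon\Pi\to\Z_p$ is surjective.
Choose $N\ge1$ such that $p^N$ kills $U$.
There is a monomial
\[ y=\pi^{e}\,\pi'^{\,-e'}\,t_1^{e_1}\cdots t_{m-1}^{e_{m-1}},\qquad e,e'>0, \]
with $\kappa_y\equiv\lambda\bmod p^N$.
The kernels of $\lambda$ and $\kappa_y$ have the same image in $\Pi/\Pi^{p^N}$, so
$\rho$ and $\rho'$ agree on $\Pi_0=\ker\kappa_y$.
Choose $\sigma\in\Pi$ with $\kappa_y(\sigma)=1$ and let
$\mathrm{pr}\colon\Gamma_M\to\Pi_0$ be induced by the projection along $\sigma$.

Let $\Phi$ be the maximal pro-$p$ quotient of the fundamental group of
$\mathbb P^1_k\setminus\{0,1,\infty\}$, with coordinate $y$.
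It is the free pro-$p$ group on generators $x_0,x_\infty$ of suitable inertia groups
above $0$ and $\infty$ \cite[XIII, 2.12]{SGA}.
We normalize them so that $\kappa_y(x_0)=\kappa_y(x_\infty)=1$.
The inclusion $k(y)\subset M$ gives $\theta\colon\Gamma_M\to\Phi$.
Define $\psi\colon\Phi\to U$ by $\psi(x_0)=\rho(\sigma)$ and
$\psi(x_\infty)=\rho'(\sigma)$.
The image of $\psi$ centralizes $\rho(\Pi_0)$, and
$\psi\equiv\rho(\sigma)^{\kappa_y}$ modulo $U^2$.
Therefore
\[ \tilde\rho=(\rho\circ\mathrm{pr})\cdot(\psi\circ\theta)\colon\Gamma_M\to U \]
is a solution.

Since $y$ has positive valuation in $E$, the field $E$ contains $k\ls y$.
So $\theta(\Gamma_E)\subset h\,x_0^{\Z_p}h^{-1}$ for some $h\in\Phi$.
After multiplying $h$ on the right by a power of $x_0$, we have $\kappa_y(h)=0$ and
hence $\psi(h)\in U^2$.
On $\Gamma_E$ we then have $\theta=h\,x_0^{\kappa_y}h^{-1}$ and
$\tilde\rho=\psi(h)\,\rho\,\psi(h)^{-1}$.
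In the same way, $E'$ contains $k\ls{y^{-1}}$, and $\tilde\rho$ is conjugate to
$\rho'$ under $U^2$ on $\Gamma_{E'}$.
\qed

\section{Massey vanishing for curves over higher local fields}\label{global}

\subsection{Solutions with prescribed local behavior}

Let $F$ be a function field in one variable over an $m$-local field $K$.
By a {\em place} of $F$ we mean a discrete valuation $x$ that is trivial on $K$.
The completion $F_x$ is $(m+1)$-local, so Section~\ref{local} applies to
$\Pi_{F_x}$.

\begin{thm}\label{main}
Suppose $\chi_1,\dots,\chi_n\in\Coh^1(F)$ admit a partial solution $\tau$.
Then for any finite set $S$ of places, there is a solution over $F$ that is adapted
to $\tau$ over $F_x$ for all $x\in S$.
\end{thm}

This implies Theorem~\ref{B} for $n\ge4$ by \S\ref{dwyer}.
The case $n=3$ holds over every field \cite{Ma1,EM,MT2}.

We prove Theorem~\ref{main} for all $n$ simultaneously, by induction on $m$.
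Let $m=0$.
Enlarge $S$ to contain the places where some letter is ramified, and choose a place
$x'\notin S$.
The pro-$p$ fundamental group of the curve with $S\cup\{x'\}$ removed is free, with
a basis that contains an inertia generator for each $x\in S$
\cite[XIII, 2.12]{SGA}.
Send each basis element $\sigma$ to $1+\sum_i\chi_i(\sigma)e_{i-1,i}$.
This defines a solution that is standard at each $x\in S$.
There are no rigid positions, since $\Pi_{F_x}\cong\Z_p$.

From now on, $m\ge1$ and we assume Theorem~\ref{main} for $m-1$.

\subsection{Solutions along a component of the reduction}

Let $E\supset k$ be a complete discretely valued field whose residue field $\bar E$
is a function field in one variable over an $(m-1)$-local field.
For a place $x$ of $\bar E$, let $E_x$ be a complete discretely valued extension of
$E$ with the same uniformizer and with residue field $\bar E_x$.
The decompositions (\ref{dvf}) for $E$ and $E_x$ are compatible.

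\begin{pro}\label{vertex}
Let $\tau$ be a partial solution over $E$ and let $S$ be a finite set of places of
$\bar E$.
Then there is a solution over $E$ that is adapted to $\tau$ over $E_x$ for all
$x\in S$.
\end{pro}
\noindent{\em Proof:}
Let $\varepsilon$ generate the inertia subgroup of $\Pi_E$ and put
$r_i=\chi_i(\varepsilon)$.
Since $\varepsilon$ is central, (\ref{comm}) gives
\begin{equation}\label{prop}
r_i\,\chi_{i+1}=r_{i+1}\,\chi_i.
\end{equation}
Call a position $i$ {\em separating} if $r_i=0$ and $(r_{i-1},r_{i+1})\ne(0,0)$.
At such a position $\chi_i=0$ by (\ref{prop}).
Cut $\{0,\dots,n\}$ into intervals at the separating positions.
In each interval $I$, the letters are either all ramified or all unramified.

In the first case, they are non-zero multiples of one character by (\ref{prop}), and
they remain non-zero over every $E_x$.
Lift this character to $\lambda\colon\Pi_E\to\Z_p$ by Kummer theory and take a
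solution $\rho_I$ of the form $g^\lambda$.
In the second case, restrict the submatrix of $\tau$ indexed by $I$ to the factor
$\Pi_{\bar E}$ of $\Pi_E$.
This gives a partial solution $\tau_I$ over $\bar E$.
By induction there is a solution $\rho_I$ over $\bar E$ that is adapted to $\tau_I$
at all $x\in S$, and we inflate it to $\Pi_E$.
The direct sum $\rho$ of the $\rho_I$ is a solution over $E$, and it is standard over
$E_x$ for all $x\in S$.

Let $i$ be rigid over $E_x$, where $x\in S$.
Suppose first that $i$ is not separating.
Then it lies inside an unramified interval $I$.
Separating letters are zero, so $\chi_{i-1}$, $\chi_{i+1}$ and any non-zero letter
among $\chi_{i\pm2}$ also lie inside $I$.
Hence $i$ is rigid for $I$ over $\bar E_x$.
Restricting the relations in Lemma~\ref{iota}(i) to $\Pi_{\bar E_x}$, we get
\[ \iota_i(\tau)=\iota_i(\tau_I)=\iota_i(\rho_I)=\iota_i(\rho). \]

Suppose now that $i$ is separating, so that $\iota_i(\rho)=0$.
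We claim that $\iota_i(\tau)$ takes the same value $c_i$ at all $x\in S$ at which
$i$ is rigid.
Put $u=\tau_{i-2,i}(\varepsilon)$ and $v=\tau_{i-1,i+1}(\varepsilon)$.
By Lemma~\ref{iota}(i), $\iota_i(\tau)=u/r_{i-1}$ if $r_{i+1}=0$, and
$\iota_i(\tau)=-v/r_{i+1}$ if $r_{i-1}=0$.
If $r_{i-1}$ and $r_{i+1}$ are both non-zero, then by (\ref{prop}) the letter
$\chi_{i-2}$ is non-zero over $E_x$ exactly when $r_{i-2}\ne0$.
So by Lemma~\ref{iota}(ii), $\iota_i(\tau)=u/r_{i-1}$ if $r_{i-2}\ne0$, and
$\iota_i(\tau)=-v/r_{i+1}$ otherwise.
This proves the claim.

Put $c_i=0$ at all positions where it has not been defined, and let
$g=1+\sum_ic_ie_{i-1,i}$.
By Lemma~\ref{iota}(iii), $g^{-1}\rho g$ is the required solution.
\qed

\subsection{The inductive step}

We use the language of torsors from \S\ref{dwyer} and the notation of the Appendix.
By resolution of singularities for excellent surfaces \cite{Lip}, there are a
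regular projective model $\XX$ of $F$ over the valuation ring of $K$ and a divisor
$\DD\subset\XX$ with strict normal crossings, such that $\DD$ contains the closed
fiber and the closures of the places in $S$, and $\tau$ extends to a torsor over
$\XX\setminus\DD$.

\medskip
\noindent{\em Step 1: solutions on the components.}
For each component $D$ of $\DD$, we choose a solution $\rho_D$ over the completion
$F_D$ of $F$ at $D$.
If $D$ is the closure of a place $x$, then $F_D=F_x$ and we take any solution adapted
to $\tau$.
If $D$ lies in the closed fiber, we apply Proposition~\ref{vertex} to $E=F_D$ and to
the set of points where $D$ meets the other components of $\DD$.

Let $P$ be a point where two components $D,D'$ meet, with local equations
$\pi,\pi'$.
Then \S\ref{node} applies to $R=\widehat{\mathcal O}_{\XX,P}$, with $M=F_P$.
If $D$ lies in the closed fiber, the field $E$ of \S\ref{node} is the extension of
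$F_D$ attached to the place $P$ of its residue field.
If $D$ is the closure of a place, then $\mathcal O_{D,P}$ is already complete and
$E=F_D$.
In both cases $\rho_D$ is adapted to $\tau$ over $E$, and likewise for $\rho_{D'}$
over $E'$.
By (\ref{iso}), they extend to two solutions over $R[1/\pi\pi']$, both adapted to
$\tau$.
By Proposition~\ref{linked}, these are the ends of a chain $\rho_0,\dots,\rho_s$ of
adjacent solutions.

\medskip
\noindent{\em Step 2: shortening the chains.}
Suppose $s\ge2$.
Blow up $P$ and let $D''$ be the exceptional curve.
Since $F_P\subset F_{D''}$, we can define $\rho_{D''}$ as the pullback of $\rho_1$.
The point $P$ is replaced by two crossing points, with the same residue field and
with regular parameters $(\pi/\pi',\pi')$ and $(\pi,\pi'/\pi)$.
These generate the same group of monomials as $\pi,\pi'$, so at both points the group
$\Pi$ of \S\ref{node} maps isomorphically to the one at $P$.
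The completions $E,E'$ along the strict transforms of $D,D'$ are unchanged.
Hence the pairs of solutions at the two new points are $(\rho_0,\rho_1)$ and
$(\rho_1,\rho_s)$.
After finitely many such steps, the two solutions at every crossing point of $\DD$
are adjacent.

\medskip
\noindent{\em Step 3: patching.}
By (P1), for each component $D$ of the closed fiber, $\rho_D$ descends to a solution
$\rho_V$ over $F_V$ for some non-empty affine open subset $V\subset D$ that contains
no crossing point.
Let $\PP$ be the finite set of points of the closed fiber outside these open subsets.
For each $P\in\PP$, we need a solution $\rho_P$ over $F_P$ that is isomorphic to
$\rho_D$ over the completion of $F_P$ along each component $D$ of $\DD$ through $P$.
If $P$ is a crossing point, it is given by Proposition~\ref{join}.
If $P$ lies on only one component $D$, complete a local equation $\pi$ of $D$ to
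regular parameters $\pi,\pi'$ and extend $\rho_D$ from $E$ to $R[1/\pi\pi']$ by
(\ref{iso}).

Over each branch field we now have an isomorphism between $\rho_P$ and $\rho_V$ that
is compatible with $T$.
By (P2) for the group $U$, these torsors come from a $U$-torsor over $F$.
By (P2) for $U/U^2$, the local identifications with $T$ come from one over $F$.
So we obtain a solution $\rho$ over $F$ that is isomorphic to $\rho_P$ over each
$F_P$.

Finally, let $x\in S$.
Its closure $D$ meets the closed fiber at a point $P\in\PP$, and $F_x$ is the
completion of $F_P$ along $D$.
Hence $\rho$ is isomorphic to $\rho_D$ over $F_x$, so it is adapted to $\tau$ there.
This completes the proof of Theorems~\ref{main} and \ref{B}.
\qed

\section*{Appendix.\ Patching}

We state the two results from field patching \cite{HH} used in
Section~\ref{global}.
Let $\XX$ be a regular connected projective curve over a complete discrete valuation
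ring with uniformizer $t$, and let $F$ be its function field.
For a closed point $P$ of the closed fiber, $F_P$ is the fraction field of
$\widehat{\mathcal O}_{\XX,P}$.
Let $V$ be a non-empty affine open subset of a component $D$ of the closed fiber that
meets no other component.
Then $F_V$ is the fraction field of the $t$-adic completion of the ring of elements
of $F$ that are regular along $V$.
A {\em branch} at $P$ is a height one prime $\wp$ of $\widehat{\mathcal O}_{\XX,P}$
containing $t$, and the {\em branch field} $F_\wp$ is the completion of $F_P$ at
$\wp$.
If $\wp$ lies on $D$, then $F_V\subset F_D\subset F_\wp$.

\smallskip
(P1) The union of the fields $F_V$, as $V\subset D$ shrinks, is a henselian
discretely valued field with completion $F_D$ \cite[Lemma~3.2.1]{HHK1}.
Consequently, a finite collection of finite \'etale $F_D$-algebras and morphisms
between them descends to some $F_V$.

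\smallskip
(P2) Let $\PP$ be a finite set of closed points of the closed fiber that meets every
component and contains all points where two components meet.
Let $V$ run over the components of the complement of $\PP$ in the closed fiber, and
let $G$ be a finite group.
Consider the families that consist of $G$-torsors over the $F_P$ ($P\in\PP$) and over
the $F_V$, together with an isomorphism between the two induced torsors over each
branch field at a point of $\PP$.
Then base change is an equivalence from the category of $G$-torsors over $F$ to the
category of such families \cite[Theorem~2.3 and Corollary~3.4]{HHK2}.

\end{document}
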